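\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\wres{{\mathcal W}}
\def\IC{\mathbb{C}}
\def\IR{\mathbb{R}}
\def\IT{\mathbb{T}}
\def\IZ{\mathbb{Z}}
\def\fg{\mathfrak{g}}
\newcommand{\sh}{\mathbin{\sharp}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}

\title{Regularity of the Eta Function on Noncommutative Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
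We prove that the noncommutative residue vanishes on every idempotent classical symbol of order zero whose coefficients lie in a Fr\'echet algebra with an action of a unimodular Lie algebra and an invariant trace. It follows that on a noncommutative torus of any dimension the eta function of every selfadjoint elliptic pseudodifferential operator of positive order is regular at zero. The proof reduces the residue to a term of first order in a single derivation and shows that this term is a total derivative. We also apply the theorem to zeta values, to almost periodic systems and to actions of nonabelian groups.
\end{abstract}

\maketitle

\section{Introduction}

The eta function $\eta_P(z)=\sum_{\lambda\neq0}\sgn(\lambda)|\lambda|^{-z}$ of a selfadjoint elliptic operator $P$ on a closed manifold compares the positive part of the spectrum with the negative one. Its value at $z=0$ is the boundary term in the index theorem of Atiyah, Patodi and Singer, and in physics it describes the parity anomaly. The existence of this value is a deep fact. The general theory allows a pole at the origin, whose residue is the integral of a local density, and this density need not vanish \cite{Gi79}. That its integral vanishes was proved in odd dimensions in \cite{APS76} and in even dimensions in \cite{Gi81}. Wodzicki \cite{Wo82,Wo84} gave the result its final form: the noncommutative residue of a pseudodifferential projection is zero (see \cite{BL99} for the equivalence of the two statements). It has since been extended by $K$-theoretic methods to Boutet de Monvel's calculus \cite{Ga14} and to projective operators in odd dimensions \cite{SS10}.

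Noncommutative geometry has its own pseudodifferential calculus, attached by Connes to a group action on a $C^*$-algebra \cite{Co80,Ba88}. For noncommutative tori most of the classical theory is now available: the calculus itself \cite{HLP19}, the residue and the canonical trace \cite{FW11,LNP16,Po20} and, recently, complex powers and sectorial projections \cite{LP26}. The theorem of Atiyah--Patodi--Singer, Gilkey and Wodzicki has been missing from this list, although it is needed to define the eta invariant as a value of the eta function. The best result that we know of is due to Fathi and Khalkhali \cite{FK15}. They proved regularity at zero for conformally perturbed and for coupled Dirac operators on the noncommutative three-torus.

A quantity related to the eta function is the spectral torsion of D\k{a}browski, Sitarz and Zalecki \cite{DSZ24}, the residue $\wres(uvw\,D|D|^{-n})$ formed from a Dirac operator and three one-forms. This residue is read from the symbol one step below the leading one. It therefore contains at most one derivative of the coefficients and can be computed in closed form. On a manifold it gives the torsion, and on a conformally rescaled noncommutative torus it vanishes because what remains is the trace of a total derivative. The residue of the eta function at zero is $\wres(D|D|^{-1})$, which belongs to the same family. However, it lies $n$ steps below the leading symbol and contains up to $n$ derivatives, so no such computation applies to it directly.

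The aim of this paper is to show that the eta residue is nevertheless a first-order quantity, and to deduce that it always vanishes. A scaling argument isolates the part that is linear in one derivation, and all the other derivations are absorbed into the product of the coefficients. What remains is the trace of a total derivative, as in \cite{DSZ24}. This settles the question for all noncommutative tori and all selfadjoint elliptic operators. The argument uses no information about the algebra or its $K$-theory, and it extends to derivations that do not commute.

Several auxiliary tools are borrowed. The homotopy invariance of the residue of a projection goes back to \cite{APS76,Wo82}, and we pass from projections to invertible elements by the exponential map of $K$-theory. The formal parameter and the Euler derivation come from deformation quantization \cite{Fe96}. The trace of a logarithmic derivative is modelled on \cite{Me95}, and multiplication by a Bott projection on \cite{AS68}.

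\section{The residue of a projection}

Throughout, $\cA$ is a unital complex Fr\'echet algebra with jointly continuous product, $\tau$ is a continuous trace on $\cA$, and $\delta_1,\dots,\delta_n$ are continuous derivations with $\tau\circ\delta_j=0$. The algebra $M_N(\cA)$ with the trace $\tau\otimes\tr$ has the same properties, so matrices need no separate treatment. In this section the derivations commute.

A classical symbol of order zero is a formal series $p=\sum_{k\geq0}p_{-k}$, where $p_{-k}\in C^\infty(\IR^n\setminus\{0\},\cA)$ is positively homogeneous of degree $-k$. With $\partial_j=\partial/\partial\xi_j$, symbols are multiplied by
\begin{equation}\label{prod0}
p\sh q=\sum_\alpha\frac1{\alpha!}\,(\partial^\alpha p)(\delta^\alpha q).
\end{equation}

\begin{defn}\label{defres}
The \emph{residue} of a classical symbol is
$$\wres(p)=\int_{|\xi|=1}\tau\bigl(p_{-n}(\xi)\bigr)\,dS(\xi).$$
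A \emph{projection} is a classical symbol of order zero with $p\sh p=p$. It is not required to be selfadjoint.
\end{defn}

Our first main result is the following.

\begin{thm}\label{thmA}
If $\delta_1,\dots,\delta_n$ commute, then $\wres(p)=0$ for every projection $p$.
\end{thm}

In Section \ref{sec:tori} we deduce from it the statement of the title.

\begin{coro}\label{coreta}
Let $P$ be a selfadjoint elliptic classical pseudodifferential operator of order $m>0$ on a finitely generated projective module over a noncommutative torus $\IT^n_\theta$. Then $\eta_P(z)$ is holomorphic at $z=0$.
\end{coro}

To prove the theorem we first express the residue through an invertible symbol that equals $1$ outside a compact set.

\subsection{Symbols with a parameter}

Let $\cE=C^\infty(\IR^n,\cA)[[h]]$, where $h$ is a formal variable, with the product
\begin{equation}\label{prodh}
f\sh g=\sum_\alpha\frac{h^{|\alpha|}}{\alpha!}\,(\partial^\alpha f)(\delta^\alpha g).
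\end{equation}
Let $\cE_c$ consist of the series whose coefficients are supported in a common compact set. For $f\in\cE_c$ put
$$I(f)=\int_{\IR^n}\tau(f)\,d\xi\in\IC[[h]],\qquad T(f)=\text{the coefficient of $h^n$ in }I(f).$$
Lemmas \ref{homot}--\ref{onedir} use only three properties of the product.
\begin{itemize}
\item[(P1)] It is $\IC[[h]]$-bilinear and associative with unit $1$, and $f\sh g=fg+O(h)$.
\item[(P2)] For $f,g$ independent of $h$, the coefficient of $h^k$ in $f\sh g$ is a finite sum of terms $q(\xi)(\partial^\alpha f)(L\partial^\beta g)$. Here $L$ is a monomial in the $\delta_j$ and $q$ is a scalar homogeneous polynomial of degree $|\alpha|+|\beta|-k$.
\item[(P3)] $I(f\sh g)=I(g\sh f)$ for $f\in\cE_c$ and $g\in\cE$.
\end{itemize}
For \eqref{prodh} the first two are standard. The third follows by integrating by parts in both $\partial$ and $\delta$:
$$\int\tau\bigl((\partial^\alpha f)(\delta^\alpha g)\bigr)d\xi=\int\tau\bigl((\delta^\alpha f)(\partial^\alpha g)\bigr)d\xi=\int\tau\bigl((\partial^\alpha g)(\delta^\alpha f)\bigr)d\xi .$$

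By (P2) the product is local in $\xi$. So it is defined over any open subset of $\IR^n$, and $\cE_c$ is an ideal. It also follows from (P2) that
$$E=h\frac{\partial}{\partial h}+\sum_j\xi_j\partial_j$$
is a derivation of $\sh$. Integration by parts gives, for $f\in\cE_c$,
\begin{equation}\label{euler}
I(Ef)=\Bigl(h\frac\partial{\partial h}-n\Bigr)I(f),\qquad\text{hence}\qquad T(Ef)=0 .
\end{equation}

From now on $u^{-1}$ denotes the inverse for $\sh$. If the leading coefficient of $u\in\cE$ has a smooth pointwise inverse $v$, then $u$ is invertible and
\begin{equation}\label{neumann}
u^{-1}=\sum_{k\geq0}(1-v\sh u)^{\sharp k}\sh v .
\end{equation}
Let $\cG$ be the group of invertible elements of $1+\cE_c$, and for $u\in\cG$ define
\begin{equation}\label{defC}
\cC(u)=T\bigl(u^{-1}\sh Eu\bigr).
\end{equation}
A path $u_s$ in $\cG$ is called smooth if the coefficients of $u_s$ and $u_s^{-1}$ are smooth in $(s,\xi)$ and the supports of $u_s-1$ are bounded locally uniformly in $s$.

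\begin{lem}\label{homot}
The functional $\cC$ is constant along smooth paths. In particular, $\cC(u)$ does not change when $u$ is replaced by its leading coefficient.
\end{lem}

\begin{proof}
Write $\dot u$ for the derivative in $s$. Then
$$\frac{\partial}{\partial s}\bigl(u^{-1}\sh Eu\bigr)=E\bigl(u^{-1}\sh\dot u\bigr)+\bigl[u^{-1}\sh Eu,\;u^{-1}\sh\dot u\bigr]_\sharp ,$$
and $T$ annihilates the right-hand side by \eqref{euler} and (P3). By \eqref{neumann}, the segment joining $u$ to its leading coefficient is a smooth path in $\cG$.
\end{proof}

\begin{lem}\label{expo}
For every projection $p$ there is $u\in\cG$ with $\cC(u)=2\pi i\,\wres(p)$.
\end{lem}

\begin{proof}
On $\IR^n\setminus\{0\}$ put $\hat p=\sum_kh^kp_{-k}$. By (P2), the coefficient of $h^k$ in $\hat p\sh\hat p$ is the component of degree $-k$ of $p\sh p$. Thus $\hat p\sh\hat p=\hat p$, and by homogeneity $E\hat p=0$. Choose a smooth radial function $\chi$ that vanishes near the origin and equals $1$ for $|\xi|\geq1$. Let $Q=\chi\hat p\in\cE$ be the pointwise product, and consider the equation
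$$\dot u_s=2\pi i\,Q\sh u_s,\qquad u_s|_{s=0}=1 .$$
Since $p_0^2=p_0$, its leading part is solved by $g_s=1+(e^{2\pi is\chi}-1)p_0$, which has the pointwise inverse $g_{-s}$. Each higher coefficient satisfies the same linear equation with a source made of the preceding ones, and is found by variation of constants. So there is a unique solution $u_s$, and it is invertible.

Uniqueness also holds over the open set $|\xi|>1$, where therefore
$$u_s=1+(e^{2\pi is}-1)\hat p .$$
Hence $Eu_s\in\cE_c$ for all $s$, and $u_1\in\cG$. The equation gives
$$\frac\partial{\partial s}\bigl(u_s^{-1}\sh Eu_s\bigr)=2\pi i\;u_s^{-1}\sh EQ\sh u_s ,$$
where $EQ=(E\chi)\hat p\in\cE_c$. We apply $T$, use (P3) and integrate over $0\leq s\leq1$. In polar coordinates the result is
$$\cC(u_1)=2\pi i\,T(EQ)=2\pi i\int_0^\infty r\chi'(r)\,r^{-n}\,r^{n-1}dr\;\wres(p)=2\pi i\,\wres(p).\qedhere$$
\end{proof}

\subsection{Reduction to first order}

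It remains to show that $\cC$ vanishes identically. By Lemma \ref{homot} we may take $u\in\cG$ independent of $h$. Then $Eu=\sum_j\xi_j\partial_ju$, and the next lemma replaces this sum by a single term.

\begin{lem}\label{onedir}
Let $u\in\cG$ be independent of $h$, and for $t>0$ put $u_t(\xi)=u(\xi_1,\dots,\xi_{n-1},t\xi_n)$. Then
$$a(t)=T\bigl(u_t^{-1}\sh(\xi_n\partial_nu_t)\bigr)$$
is a Laurent polynomial in $t$. If $a_0$ is its constant term, then $\cC(u)=n\,a_0$.
\end{lem}

\begin{proof}
For $B$ in the connected group $GL_n^+(\IR)$ let $u_B(\xi)=u(B\xi)$. Consider on this group the one-form
$$\omega=T\bigl(u_B^{-1}\sh du_B\bigr),$$
where $d$ is the differential in $B$. The value of $d\omega$ on a pair of vectors is $T$ of a commutator, so $d\omega=0$ by (P3). The derivative of $u_B$ along the curve $s\mapsto e^sB$ is $Eu_B$. By Lemma \ref{homot} we therefore have
\begin{equation}\label{contr}
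\omega_B(B)=\cC(u_B)=\cC(u).
\end{equation}

We claim that the coefficients of $\omega$ are polynomials in the entries of $B$ and in $(\det B)^{-1}$. Let $v$ be the pointwise inverse of $u$. By (P2) and \eqref{neumann}, the coefficient of $h^n$ in $u_B^{-1}\sh du_B$ is a finite sum of terms of the following form: a polynomial in $\xi$ and $B$, times some $dB_{kl}$, times a product of $\partial$- and $\delta$-derivatives of $u$ and $v$ evaluated at $B\xi$. Each term has a factor with compact support. The substitution $\xi\mapsto B^{-1}\xi$ in the integral proves the claim.

Consequently $\omega$ extends to a holomorphic one-form on $GL_n(\IC)$. The relations $d\omega=0$ and \eqref{contr} are identities of rational functions, so they hold there too. By \eqref{contr}, the integral of $\omega$ over the loop $e^{i\phi}\,1_n$, $0\leq\phi\leq2\pi$, is $2\pi i\,\cC(u)$. The restriction of $\omega$ to the matrices $\diag(1,\dots,1,t)$ is $a(t)\,dt/t$. Hence $a$ is a Laurent polynomial, and the integral of $\omega$ over the loop $\diag(1,\dots,1,e^{i\phi})$ is $2\pi i\,a_0$. The determinant induces an isomorphism $\pi_1(GL_n(\IC))\cong\IZ$, so the first loop is homotopic to $n$ times the second.
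\end{proof}

We say that the \emph{last direction is flat} if $\delta_n$ commutes with all $\delta_j$ and
\begin{equation}\label{flat}
f\sh g=\sum_{k\geq0}\frac{h^k}{k!}\,(\partial_n^kf)\star(\delta_n^kg),
\end{equation}
where $\star$ is a product satisfying (P1)--(P3) in whose formula $\xi_n$, $\partial_n$ and $\delta_n$ do not occur. In that case $\partial_n$ and $\delta_n$ are derivations of $\star$, and multiplication by $\xi_n$ can be moved freely through $\star$.

\begin{lem}\label{first}
If the last direction is flat, then $\cC(u)=0$ for all $u\in\cG$.
\end{lem}

\begin{proof}
We may assume that $u$ is independent of $h$, and by Lemma \ref{onedir} we have to show that $a_0=0$. Write $\partial=\partial_n$ and $\delta=\delta_n$. The substitution $\xi_n\mapsto\xi_n/t$ turns $u_t$ into $u$, and it turns $\sh$ into
$$f\sh_tg=f\star g+th\,(\partial f)\star(\delta g)+O(t^2).$$
Including the Jacobian, we get
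$$a(t)=t^{-1}\,T\bigl(w_t\sh_t(\xi_n\partial u)\bigr),$$
where $w_t$ is the inverse of $u$ for $\sh_t$. Every coefficient in $h$ of $w_t\sh_t(\xi_n\partial u)$ is a polynomial in $t$. So $a_0$ is given by the term linear in $t$, which is of first order in $\delta$.

Let $w$ be the inverse of $u$ for $\star$, and put $X=w\star\partial u\in\cE_c$. From $w_t\sh_tu=1$ we find
$$w_t=w-th\;\partial w\star\delta u\star w+O(t^2).$$
The coefficient of $th$ in $w_t\sh_t(\xi_n\partial u)$ is therefore
\begin{equation}\label{XdX}
\xi_n\,\partial w\star\bigl(\delta\partial u-\delta u\star w\star\partial u\bigr)
=\xi_n\,\partial w\star u\star\delta X=-\xi_n\,X\star\delta X ,
\end{equation}
where we used $\delta w=-w\star\delta u\star w$ and $\partial w\star u=-X$. Thus $a_0=-T(h\,\xi_nX\star\delta X)$. By (P3) for $\star$ and by $\tau\circ\delta=0$,
$$2I(\xi_nX\star\delta X)=I\bigl(\xi_nX\star\delta X+\xi_n\,\delta X\star X\bigr)=I\bigl(\delta(\xi_nX\star X)\bigr)=0.\qedhere$$
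\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The product \eqref{prodh} has the form \eqref{flat}, where $\star$ is the part of \eqref{prodh} with $\alpha_n=0$. So $\cC=0$ by Lemma \ref{first}, and $\wres(p)=0$ by Lemma \ref{expo}.
\end{proof}

\begin{rem}
The expression $X\star\delta X$ in \eqref{XdX} plays the part of $k^\alpha\delta_j(k)k^\beta$ in the proof that conformally rescaled tori are torsion-free \cite[Section 4.4]{DSZ24}. The other $n-1$ derivations, which make the eta residue complicated, are hidden in $\star$. All that we need to know about them is that $I$ is a trace for $\star$.
\end{rem}

\section{Noncommuting derivations}

We now allow the derivations to come from a Lie algebra. Let $\fg=\IC^n$ be a Lie algebra with structure constants $c_{ij}^k$, and suppose that
\begin{equation}\label{lie}
[\delta_i,\delta_j]=\sum_kc_{ij}^k\,\delta_k,\qquad\sum_lc_{jl}^l=0\quad\text{for all }j.
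\end{equation}
The second condition says that $\fg$ is unimodular. We keep the assumption $\tau\circ\delta_j=0$. These data arise when a unimodular Lie group acts on a unital $C^*$-algebra and preserves a bounded trace. Then $\cA$ is the algebra of smooth elements, and the $\delta_j$ are $-i$ times the generators of the action.

The product of symbols is the one of Gutt \cite{Gu83}, with coefficients in $\cA$. For $x,y\in\fg$ let
$$Z(x,y)=h^{-1}\log\bigl(e^{hx}e^{hy}\bigr)-x-y=\tfrac h2[x,y]+\dotsb$$
be the nonlinear part of the Campbell--Hausdorff series. For $f,g\in\cE$ set
\begin{equation}\label{gutt}
(f\sh g)(\xi)=e^{\,\xi\cdot Z(\partial',\partial'')}\,e^{\,h\,\partial'\cdot\delta''}f(\xi')g(\xi'')\Big|_{\xi'=\xi''=\xi}.
\end{equation}
Here $\partial'$ and $\partial''$ differentiate in $\xi'$ and $\xi''$, and $\delta''=(\delta_1,\dots,\delta_n)$ acts on the values of $g$. For abelian $\fg$ this is \eqref{prodh}.

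\begin{lem}\label{lemgutt}
The product \eqref{gutt} has the properties \textup{(P1)--(P3)}.
\end{lem}

\begin{proof}
Property (P2) holds because the coefficient of $h^k$ in $Z$ has degree $k+1$ in $(x,y)$.

Consider the algebra generated over $\IC[h]$ by $\cA$ and elements $\hat\xi_j$, with the relations
$$[\hat\xi_j,a]=h\,\delta_ja,\qquad[\hat\xi_i,\hat\xi_j]=h\sum_kc_{ij}^k\hat\xi_k .$$
By the Poincar\'e--Birkhoff--Witt theorem, symmetrization in the $\hat\xi_j$, with the coefficients placed on the left, identifies this algebra with the space of $\cA$-valued polynomials in $\xi$ and $h$. As formal series in $x$ and $y$,
$$a\,e^{x\cdot\hat\xi}\;b\,e^{y\cdot\hat\xi}=a\,\bigl(e^{hx\cdot\delta}b\bigr)\,e^{(x+y+Z(x,y))\cdot\hat\xi}.$$
So the product induced on polynomials is \eqref{gutt}, which is therefore associative on polynomials. Each coefficient in $h$ of the associator depends, at a given point, only on finite jets of its arguments. This proves (P1). Symmetrization commutes with the adjoint action, so the same argument gives
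\begin{equation}\label{adj}
\xi_j\sh f-f\sh\xi_j=h\,\delta_jf+h\sum_{k,l}c_{jl}^k\,\xi_k\partial_lf\qquad\text{for all }f\in\cE .
\end{equation}

To prove (P3), let $\mathcal N$ be the set of $g\in\cE$ such that $I([f,g]_\sharp)=0$ for all $f\in\cE_c$. It is a subalgebra, since
$$[f,g_1\sh g_2]_\sharp=[f\sh g_1,g_2]_\sharp+[g_2\sh f,g_1]_\sharp .$$
It contains every $a\in\cA$, because $a\sh f=af$, while $f\sh a-fa$ is a sum of derivatives in $\xi$. It contains every $\xi_j$, by \eqref{adj}, the invariance of $\tau$ and unimodularity. Hence it contains all $\cA$-valued polynomials. These are dense in $C^\infty(\IR^n,\cA)$, and each coefficient of $I([f,g]_\sharp)$ is continuous in $g$. So $\mathcal N=\cE$.
\end{proof}

By (P2), formula \eqref{gutt} with $h=1$ defines a product of classical symbols. We use it in place of \eqref{prod0} and keep Definition \ref{defres}.

\begin{thm}\label{thmB}
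Under the assumptions \eqref{lie}, $\wres(p)=0$ for every projection $p$.
\end{thm}

\begin{proof}
By Lemma \ref{lemgutt}, Lemmas \ref{homot}--\ref{first} apply, and it suffices to show that $\cC(u)=0$ for $u\in\cG$. There may be no flat direction, so we add one.

Let $\mathcal B=C^\infty(\IR/2\pi\IZ,M_2(\IC))$, with the derivation $-i\partial_y$ and the trace $\frac1{2\pi}\int\tr\,dy$. We denote the corresponding symbol variable by $\zeta$. Let $e_\infty=\diag(1,0)$. Choose a smooth family $e_0(y,\zeta)$ of orthogonal projections of rank one that equals $e_\infty$ outside a disc and has degree one as a map to $\IC P^1$. Then $r=e_0\sh e_0-e_0$ is $O(h)$, so the binomial series defines
$$e=\tfrac12+(e_0-\tfrac12)\sh(1+4r)^{-1/2}=e_0+he_1+\dotsb .$$
We have $e\sh e=e$, and $e-e_\infty$ has compact support. Applying $E$ to $e\sh e=e$ gives $e\sh Ee\sh e=0$. Hence, by (P3),
\begin{equation}\label{Ee}
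I(e\sh Ee)=0,\qquad I(Ee)=2I(e\sh Ee)=0 .
\end{equation}
Now \eqref{euler}, in dimension one, shows that $I(e-e_\infty)=\kappa h$ for a constant $\kappa$. The terms of order $h$ in $e\sh e=e$ read
$$e_1=e_0e_1+e_1e_0-i\,\partial_\zeta e_0\,\partial_ye_0 .$$
Compressing this by $e_0$ and by $1-e_0$, we obtain $\tr e_1=-i\tr\bigl(e_0[\partial_ye_0,\partial_\zeta e_0]\bigr)$. Therefore
$$\kappa=\frac1{2\pi i}\int\tr\bigl(e_0[\partial_ye_0,\partial_\zeta e_0]\bigr)\,dy\,d\zeta=\pm1 .$$

Consider now $\cA'=C^\infty(\IR/2\pi\IZ,M_2(\cA))$ with the product trace and the action of $\fg\oplus\IC$, where $\delta_{n+1}=-i\partial_y$ and $\xi_{n+1}=\zeta$. Its last direction is flat, with $\star$ the product \eqref{gutt} of $\fg$ for each fixed $\zeta$. For symbols $f,g$ over $\cA$ and $a,b$ over $\mathcal B$ we have
$$(f\otimes a)\sh(g\otimes b)=(f\sh g)\otimes(a\sh b),$$
and $I(f\otimes a)=I(f)I(a)$ when $f$ and $a$ have compact support. Put
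$$V=1+(u-1)\otimes e,\qquad W=1+(u-1)\otimes e_\infty,\qquad U=V\sh W^{-1}.$$
The inverses of $V$ and $W$ are obtained by replacing $u$ with $u^{-1}$. For large $|\xi|$ we have $V=W=1$, and for large $|\zeta|$ we have $V=W$. So $U$ belongs to the group $\cG$ of $\cA'$, and $\cC(U)=0$ by Lemma \ref{first}.

On the other hand, $U^{-1}\sh EU$ is the conjugate by $W$ of
\begin{align*}
V^{-1}\sh EV-W^{-1}\sh EW={}&(u^{-1}\sh Eu)\otimes(e-e_\infty)+(u-1)\otimes Ee\\
&+(2-u-u^{-1})\otimes(e\sh Ee).
\end{align*}
All three terms have compact support. By (P3) and \eqref{Ee},
$$I(U^{-1}\sh EU)=\kappa h\,I(u^{-1}\sh Eu).$$
The coefficients of $h^{n+1}$ give $\cC(U)=\kappa\,\cC(u)$. Hence $\cC(u)=0$.
\end{proof}

\section{Examples}

We begin with noncommutative tori, where the operator theory is available and the theorem becomes a statement about spectra.

\subsection{Noncommutative tori}\label{sec:tori}

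Let $\cA_\theta=C^\infty(\IT^n_\theta)$, for an arbitrary real antisymmetric matrix $\theta$. Its elements are rapidly decaying series in the unitaries $U^k$, $k\in\IZ^n$, and
$$\delta_jU^k=k_jU^k,\qquad\tau(1)=1,\qquad\tau(U^k)=0\quad(k\neq0).$$
A symbol $\rho$ with values in $M_N(\cA_\theta)$ defines the operator on $\cA_\theta^N$ that sends $U^kv$ to $\rho(k)U^kv$, for $v\in\IC^N$. Modulo smoothing operators, classical operators are determined by their formal symbols and are composed by \eqref{prod0} \cite{HLP19}. An operator is elliptic if its principal symbol is invertible for $\xi\neq0$.

We use two analytic results. The size $N$ of the matrices plays no role in their proofs.
\begin{itemize}
\item[(A)] Let $P$ be selfadjoint and elliptic of order $m>0$. Then $P$ has discrete spectrum and the projection onto its kernel is smoothing \cite{HLP19}. The powers $|P|^{-z}=(P^2)^{-z/2}$, set to zero on the kernel, form a holomorphic family of classical operators of order $-mz$ \cite{LP26}.
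\item[(B)] Let $B(z)$ be a holomorphic family of classical operators of order $-mz$. Then $\Tr B(z)$ extends from $\operatorname{Re}z>n/m$ to a meromorphic function with at most simple poles, and its residue at $z=0$ is $\wres(B(0))/m$ \cite{LNP16,Po20}.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{coreta}]
Suppose first that the module is free. By (A), $F=P|P|^{-1}$ is a classical operator of order zero, and $F^2=1$ modulo smoothing operators. So the symbol $p$ of $\frac12(1+F)$ is a projection. Since $\eta_P(z)=\Tr(F|P|^{-z})$, statement (B) shows that $\eta_P$ has at most a simple pole at zero, with residue
$$\frac1m\wres(F)=\frac2m\wres(p).$$
This vanishes by Theorem \ref{thmA}.

In general the module is $e\cA_\theta^N$ with $e=e^*=e^2$. On the complementary module let
$$R=(1-e)\Bigl(1+\sum_j\delta_j^2\Bigr)^{m/2}(1-e).$$
The operators $P\oplus R$ and $P\oplus(-R)$ are selfadjoint and elliptic on $\cA_\theta^N$, and $2\eta_P=\eta_{P\oplus R}+\eta_{P\oplus(-R)}$.
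\end{proof}

Thus the eta invariant $\eta_P(0)$ is defined for all these operators. There is no restriction on the dimension, on the order, on the principal symbol or on the arithmetic of $\theta$.

The theorem also applies to operators that are not selfadjoint. Let $P$ be elliptic of order $m>0$, and let the rays with arguments $\phi<\phi'<\phi+2\pi$ be spectral cuts for $P$. By \cite{LP26}, the powers $P_\phi^{-z}$ and $P_{\phi'}^{-z}$ are holomorphic families, and the sectorial projection $\Pi$ between the two rays is an idempotent operator of order at most zero. Write $\zeta_\phi(z)=\Tr P_\phi^{-z}$.

\begin{coro}
On a noncommutative torus the value $\zeta_\phi(0)$ does not depend on the spectral cut.
\end{coro}

\begin{proof}
With arguments taken in $(\phi-2\pi,\phi)$ for the cut $\phi$, the contour integrals that define the powers give, as in \cite{Wo82,Po06},
$$P_{\phi'}^{-z}-P_\phi^{-z}=(e^{-2\pi iz}-1)\,\Pi P_\phi^{-z}.$$
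By (B) and Theorem \ref{thmA}, $\zeta_{\phi'}(0)-\zeta_\phi(0)=-\frac{2\pi i}m\wres(\Pi)=0$.
\end{proof}

\subsection{Constant torsion on the three-torus}

The origin is a special point, and the other poles of the eta function survive. On $\IT^3_\theta$ take $D=\sum_j\sigma^j\delta_j+b$, where the $\sigma^j$ are the Pauli matrices and $b\in\IR$. In dimension three the constant $b$ is a totally antisymmetric torsion term. The eigenvalues are $b\pm|k|$, so up to an entire function
$$\eta_D(z)=-2bz\,Y(z+1)-\tfrac13b^3z(z+1)(z+2)\,Y(z+3)-\dotsb,\qquad Y(z)=\sum_{|k|>|b|}|k|^{-z}.$$
The function $Y$ has a single pole, at $z=3$, with residue $4\pi$. Hence $\eta_D$ has a pole at $z=2$ with residue
$$\wres(D|D|^{-3})=-16\pi b .$$
As $\sigma^1\sigma^2\sigma^3=i$, this is the torsion functional of \cite{DSZ24} up to a factor $i$. At $z=0$ the pole of $Y(z+3)$ is cancelled, in agreement with Corollary \ref{coreta}.

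\subsection{Coefficients from the commutant}

Conformal factors from the commutant, and fluctuations of the form $A+JAJ^{-1}$, lead to symbols with values in the completed tensor product $\cA_\theta\widehat\otimes\cA_\theta^{o}$. The derivations are then $\delta_j\otimes1+1\otimes\delta_j$, and the residue is formed with $\tau\otimes\tau$, as in \cite[Section 4.4]{DSZ24}. These data satisfy our assumptions. The symbol of the sign of an elliptic operator in this calculus is an involution, so Theorem \ref{thmA} gives $\wres(D|D|^{-1})=0$ here as well.

\subsection{Almost periodic and aperiodic systems}

Let $\cA$ consist of the smooth $N\times N$ matrix functions on $\IR^n$ that are bounded together with all their derivatives, and let $\delta_j=-i\partial/\partial x_j$. Our symbols are then the usual classical symbols with estimates uniform in $x$. They include those of the almost periodic operators of \cite{Sh79}. The residue density is
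$$\res_x(p)=\int_{|\xi|=1}\tr p_{-n}(x,\xi)\,dS(\xi).$$

\begin{coro}
For every projection $p$ in this calculus, the mean value of $\res_x(p)$ over a ball of radius $R$ tends to zero as $R\to\infty$, uniformly in the centre of the ball.
\end{coro}

\begin{proof}
Suppose that the mean values stay away from zero on a sequence of balls whose radii tend to infinity. Define $\tau(a)$ as the limit, along a free ultrafilter, of the mean values of $\tr a$ over these balls. This is a continuous trace, and $\tau\circ\delta_j=0$ by the divergence theorem. For this trace $\wres(p)\neq0$, which contradicts Theorem \ref{thmA}.
\end{proof}

\subsection{Actions of nonabelian groups}

Theorem \ref{thmB} covers the quantum Heisenberg manifolds of \cite{Ri89}, with their action of the Heisenberg group and an invariant trace. It covers every action of a compact Lie group on a unital $C^*$-algebra with a tracial state, since the state can be averaged over the group. It also covers locally free actions of unimodular groups on closed manifolds that preserve a finite measure. In the last case the symbols are those of operators along the orbits, which need not be closed.

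In these examples the frame $\delta_1,\dots,\delta_n$ is parallel for a connection whose torsion is given, up to a constant factor, by $c_{ij}^k$. This torsion enters the product \eqref{gutt} already at first order. By Theorem \ref{thmB}, it never contributes to the residue of a projection.

\section{Final remarks}

We have shown that Wodzicki's theorem on projections holds with coefficients in any Fr\'echet algebra with an invariant trace, for every action of a unimodular Lie algebra. In particular, the eta invariant exists for all selfadjoint elliptic operators of positive order on noncommutative tori. For $\theta=0$ the result is classical, and Section 2 only gives it a short algebraic proof. No pointwise version can be expected, since the residue density of a projection may be nonzero already on ordinary manifolds \cite{Gi79}.

Outside noncommutative tori our statements concern symbols. They yield the regularity of an eta function whenever the analogues of (A) and (B) hold, and we have not proved these analogues for general actions. It would be interesting to do so, and to identify the eta invariants obtained here as boundary terms in an index theorem.

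\end{document}
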